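\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Cp}{\mathcal C_{+}}
\newcommand{\Cm}{\mathcal C_{-}}
\newcommand{\Cb}{\mathcal C_{\leftrightarrow}}
\newcommand{\Cbc}{\mathcal C_{\leftrightarrow}^{\mathrm c}}
\newcommand{\M}{\mathcal M}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\SQS}{\operatorname{SQS}^{\pm}(\T)}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Characterizations and asymptotic rigidity of arbitrary preservers of
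Carleson interpolating sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We determine all self-maps of the unit disk that preserve Carleson
interpolating sequences, assuming neither continuity nor measurability. A map
preserves them in both directions exactly when it is injective, sends compact
sets into compact sets, and is hyperbolically asymptotic, at the boundary, to
a uniform homeomorphism with strongly quasisymmetric boundary values. This
solves a classification problem posed by Wu, who treated continuous maps and
maps with comparable boundary defects. For preservation in one direction,
forward or backward, we give a criterion consisting of a separation condition
and an explicit maximal function estimate. For continuous maps this estimate
replaces Wu's condition on all Carleson measures. As an application, the group
of continuous bidirectional preservers is identified with the homeomorphism
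group of the maximal ideal space of $H^\infty$.

\section{Introduction}

Let $\D$ be the open unit disk and $\T$ the unit circle. A sequence
$\Lambda=(\lambda_j)$ in $\D$ is a \emph{Carleson sequence}, written
$\Lambda\in\Cs$, if bounded analytic functions take arbitrary bounded values
on it. By Carleson's theorem \cite{Carleson1958}, this happens precisely when
\[
 \inf_j\prod_{k\ne j}\rho(\lambda_j,\lambda_k)>0,
 \qquad \rho(z,w)=\Bigl|\frac{z-w}{1-\overline zw}\Bigr|.
\]
An equivalent requirement is that $\Lambda$ be separated for $\rho$ and that
$\sum_j(1-|\lambda_j|)\delta_{\lambda_j}$ be a Carleson measure
\cite[Chapter~VII]{Garnett}. Another is that the normalized Szeg\H{o} kernels
at the points $\lambda_j$ form a Riesz sequence in $H^2$ \cite{SS}. We count
repeated terms in a sequence and in its images, and we regard a finite list of
distinct points as a member of $\Cs$.

Which changes of variable respect this class? The measure condition and the
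full interpolation property have been studied separately.

On the side of measures, M\"uller \cite{Muller} characterized, through a
stopping time decomposition, the rearrangements of dyadic intervals that
preserve the Carleson packing condition. He also described the bijections of
$\D$ that distort the Carleson norms of sequences by a bounded factor.
Separation plays no role in these results.

On the side of sequences, Astala and Zinsmeister \cite{AZ} and Gonz\'alez and
Nicolau \cite{GN} showed that a quasiconformal self-map of the disk preserves
$\Cs$ if and only if its boundary map is strongly quasisymmetric. Wu
\cite[Section~1]{WuA} then posed the problem of describing \emph{arbitrary}
maps $\Phi:\D\to\D$ with $\Lambda\in\Cs\Leftrightarrow\Phi(\Lambda)\in\Cs$,
and noted that no structural classification was known. He solved it under
either of two additional hypotheses. In \cite{WuA} the boundary defects are
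comparable, $1-|\Phi(z)|\asymp1-|z|$, and the boundary map turns out to be
bi-Lipschitz. In \cite{WuB} the map is continuous, and the solutions are the
$\rho$-uniform homeomorphisms with strongly quasisymmetric boundary map. Here
a homeomorphism of $\D$ is \emph{$\rho$-uniform} if it and its inverse are
uniformly continuous for $\rho$. The paper \cite{WuB} also characterizes
continuous preservers in one direction, in terms of the boundedness of a
weighted pushforward on all Carleson measures.

We remove both hypotheses. Let $\Cp$, $\Cm$ and $\Cb=\Cp\cap\Cm$ be the
classes of all maps $\Phi:\D\to\D$ satisfying, for every sequence $\Lambda$,
\[
 \Lambda\in\Cs\Rightarrow\Phi(\Lambda)\in\Cs,\qquad
 \Lambda\in\Cs\Leftarrow\Phi(\Lambda)\in\Cs,\qquad
 \Lambda\in\Cs\Leftrightarrow\Phi(\Lambda)\in\Cs,
\]
respectively. Let $\Cbc$ consist of the continuous members of $\Cb$. We call a
map \emph{locally bounded} if it sends compact subsets of $\D$ into compact
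subsets of $\D$. We write $\Phi\sim\Psi$ if $\rho(\Phi(z),\Psi(z))\to0$ as
$|z|\to1$.

Our main result, Theorem~\ref{thm:main}, states that
\[
 \Phi\in\Cb\quad\Longleftrightarrow\quad
 \begin{gathered}
 \Phi\text{ is injective and locally bounded, and }\Phi\sim H\text{ for some}\\
 \text{$\rho$-uniform homeomorphism $H$ with boundary map in }\SQS,
 \end{gathered}
\]
where $\SQS$ is the group of strongly quasisymmetric homeomorphisms of either
orientation. A bidirectional preserver can be nonmeasurable and discontinuous
at almost every point (Example~\ref{ex:wild}). Nevertheless it is a hyperbolic
quasi-isometry, it has an unrestricted limit at every point of $\T$, and its
range becomes arbitrarily dense near $\T$. The main step is
Theorem~\ref{thm:approx}, which constructs the homeomorphism $H$ from purely
metric information about $\Phi$. That theorem is in the spirit of the
approximation theorems of Chapman and Ferry \cite{CF} and Jakobsche \cite{Jak},
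but it needs control in the hyperbolic metric at all scales tending to zero.
We prove it directly, by the classical device of redrawing a graph and filling
its faces; compare \cite{Moise}.

In one direction there is no such rigidity. A member of $\Cp$ may lie at
infinite distance from every continuous map, and every circle homeomorphism is
the boundary map of a smooth member of $\Cp$
(Examples~\ref{ex:root} and~\ref{ex:any}). What governs this case is the
condition
\begin{equation}\label{eq:intro}
 \int_\T\sup\Bigl\{\frac{1-|\Phi(z)|}{1-|z|}:\ \Phi(z)\in S(I),\
 \zeta\in I_z\Bigr\}\,dm(\zeta)\le C|I|
 \quad\text{for all arcs }I,
\end{equation}
where $S(I)$ is the Carleson box over $I$ and $I_z$ is the shadow of $z$.
Corollary~\ref{cor:one} shows that $\Phi\in\Cp$ if and only if $\Phi$ is
injective, satisfies \eqref{eq:intro}, and does not bring separated pairs near
$\T$ arbitrarily close together. It also characterizes $\Cm$. Both statements
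follow from one theorem on pairs of maps defined on an arbitrary set.
Condition \eqref{eq:intro} is modelled on the $A_\infty$ condition of Fujii
\cite{Fujii} and Wilson \cite{Wilson}, whose connection with Carleson packing
is known for dyadic cubes; see \cite[Corollary~3.8]{HV}.

Finally, we combine these results with Bishop's description \cite{Bishop} of
the continuous functions on the maximal ideal space $\M$ of $H^\infty$.
Theorem~\ref{thm:M} shows that $\Cbc$ is the homeomorphism group of $\M$, and
that the members of $\Cb$ are the injective, locally bounded maps whose limits
on $\M\setminus\D$ are the values of such a homeomorphism.

Section~\ref{sec:main} contains the maximal function criterion, the
approximation theorem and the classification. Section~\ref{sec:cons} treats
factorization and the maximal ideal space.

We close with notation. Put $\delta(z)=1-|z|$. Let
$d=2\operatorname{arctanh}\rho$ be the hyperbolic distance, and let $B(a,r)$
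be the open hyperbolic disk. Normalized arclength is $m$, and $|E|=m(E)$. For
an arc $I$ with $0<|I|<1$, let
$S(I)=\{r\zeta:\zeta\in I,\ 0<1-r\le|I|\}$, and let $S(I)=\D$ if $|I|=1$. For
a positive measure, $\|\mu\|_{\CM}=\sup_I\mu(S(I))/|I|$, and $\mu$ is a
Carleson measure if this is finite. The shadow $I_z$ is the open arc of length
$\delta(z)$ centered at $z/|z|$, with $I_0=\T$. A circle homeomorphism $h$
belongs to $\SQS$ if $|h(E)|/|h(I)|\le A(|E|/|I|)^\alpha$ for some
$A,\alpha>0$, all arcs $I$ and all Borel sets $E\subset I$.

\section{Arbitrary preservers of Carleson sequences}\label{sec:main}

Besides Carleson's theorem, we use three elementary facts. For the last, see
\cite[Lemma~2.4]{WuB}.
\begin{itemize}
\item[(C1)] If $\sum_j\delta(\lambda_j)\delta_{\lambda_j}$ is a Carleson
measure, then hyperbolic disks of radius one contain boundedly many terms
$\lambda_j$. Hence $(\lambda_j)$ splits into finitely many separated
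subsequences, each of which is in $\Cs$.
\item[(C2)] A Carleson measure remains one if its mass is moved by a bounded
hyperbolic distance and multiplied by bounded factors. Such a move changes
$\delta$ by a bounded factor.
\item[(C3)] Every sequence tending to $\T$ has a subsequence in $\Cs$. If
$|z_n|,|w_n|\to1$ and $\inf_n\rho(z_n,w_n)>0$, then
$(z_1,w_1,z_2,w_2,\dots)\in\Cs$ after passage to a subsequence of the pairs.
\end{itemize}

\subsection{Maximal function characterizations}

Let $X$ be a set and let $\varphi,\psi:X\to\D$ be arbitrary maps. Put
$q(x)=\delta(\psi(x))/\delta(\varphi(x))$. For an arc $I$, define
\[
 N_I(\zeta)=\sup\{q(x):\psi(x)\in S(I),\ \zeta\in I_{\varphi(x)}\},
 \qquad
 [\varphi,\psi]=\sup_I\frac1{|I|}\int_\T N_I\,dm,
\]
with $\sup\varnothing=0$. Shadows are open, so $N_I$ is lower semicontinuous
whatever $\varphi$ and $\psi$ are. For $c:X\to[0,\infty)$ with countable
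support, set
\[
 \mu_{\varphi,c}=\sum_xc(x)\,\delta(\varphi(x))\,\delta_{\varphi(x)}.
\]
We write $\mu_{\varphi,E}$ when $c$ is the indicator of a set $E$.

The first part of the next lemma is the usual proof of the Carleson embedding.
The second uses a level set selection of the kind familiar from tent spaces
\cite{CMS}.

\begin{lem}\label{lem:dual}
\begin{enumerate}
\item If $[\varphi,\psi]<\infty$, then
$\|\mu_{\psi,c}\|_{\CM}\le[\varphi,\psi]\,\|\mu_{\varphi,c}\|_{\CM}$ for
every $c$.
\item If $[\varphi,\psi]>66L>0$, there is a finite set $E\subset X$ with
$\|\mu_{\varphi,E}\|_{\CM}\le4$ and $\|\mu_{\psi,E}\|_{\CM}>L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $I$ and $t>0$. If $\psi(x)\in S(I)$ and $q(x)>t$, then
$I_{\varphi(x)}$ lies in a component $J$ of the open set $\{N_I>t\}$, so
$\varphi(x)\in S(J)$. Summing over the components gives
\[
 \sum_{\psi(x)\in S(I),\ q(x)>t}c(x)\delta(\varphi(x))
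 \le\|\mu_{\varphi,c}\|_{\CM}\,|\{N_I>t\}|.
\]
The integral of the left side over $t>0$ is $\mu_{\psi,c}(S(I))$. This
proves~(i).

(ii) Choose $I$ with $\int N_I\,dm>66L|I|$. By the Lindel\"of property,
countably many $x$ suffice to produce all the sets $\{N_I>t\}$ with $t$
rational. Monotone convergence then gives a finite set
$Y\subset\psi^{-1}(S(I))$ such that
$N=\max_{x\in Y}q(x)\mathbf 1_{I_{\varphi(x)}}$ has integral greater than
$66L|I|$. Put
\[
 \Omega_k=\{N>12^k\}\quad(k\in\mathbb Z),\qquad
 \Sigma=\sum_k12^k|\Omega_k|<\infty.
\]
Since $\int N\,dm\le11\Sigma$, we have $\Sigma>6L|I|$.

The Vitali covering lemma gives $Y_k\subset\{x\in Y:q(x)>12^k\}$ such that the
arcs $I_{\varphi(x)}$, $x\in Y_k$, are disjoint and have total length at least
$|\Omega_k|/3$. Let $E_k$ consist of those $x\in Y_k$ for which
$|I_{\varphi(x)}\cap\Omega_{k+1}|\le|I_{\varphi(x)}|/2$. The discarded arcs
have total length at most $2|\Omega_{k+1}|$. If $x\in E_k$, then
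$I_{\varphi(x)}\not\subset\Omega_{k+1}$, so $12^k<q(x)\le12^{k+1}$. Thus the
sets $E_k$ are disjoint, and their union $E$ satisfies
\[
 \mu_{\psi,E}(S(I))\ge\sum_k12^k\sum_{x\in E_k}\delta(\varphi(x))
 \ge\sum_k12^k\Bigl(\frac{|\Omega_k|}3-2|\Omega_{k+1}|\Bigr)
 =\frac\Sigma6>L|I|.
\]
For $x\in E_k$, the set $I_{\varphi(x)}\setminus\Omega_{k+1}$ lies in
$\Omega_k\setminus\Omega_{k+1}$ and has measure at least
$\delta(\varphi(x))/2$. These sets are pairwise disjoint as $x$ runs over $E$.
Those with $\varphi(x)\in S(J)$ lie in one arc of length at most $2|J|$. Hence
$\mu_{\varphi,E}(S(J))\le4|J|$ for every arc $J$.
\end{proof}

\begin{thm}\label{thm:pair}
For arbitrary maps $\varphi,\psi:X\to\D$, the following are equivalent.
\begin{enumerate}
\item For every sequence $\Lambda$ in $X$, $\varphi(\Lambda)\in\Cs$ implies
$\psi(\Lambda)\in\Cs$.
\item The following three conditions hold:
\begin{itemize}
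\item[\textup{(a)}] $\psi(x)=\psi(y)$ implies $\varphi(x)=\varphi(y)$;
\item[\textup{(b)}] if $|\varphi(x_n)|,|\varphi(y_n)|\to1$ and
$\rho(\psi(x_n),\psi(y_n))\to0$, then $\rho(\varphi(x_n),\varphi(y_n))\to0$;
\item[\textup{(c)}] $[\varphi,\psi]<\infty$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Sequences with two terms give (a), and (C3) gives (b). For (c) we
adapt the gluing argument of \cite[Proposition~2.6]{WuB}. Suppose that
$[\varphi,\psi]=\infty$.

Let $p\ge2$ be an integer and let $L>0$. Lemma~\ref{lem:dual} gives a finite
set $E'$ with $\|\mu_{\varphi,E'}\|_{\CM}\le4$ and
$\|\mu_{\psi,E'}\|_{\CM}>pL+4p$. At most $4p$ points of $E'$ satisfy
$\delta(\varphi(x))>1/p$, and each contributes a measure of norm at most one
to $\mu_{\psi,E'}$. The images under $\varphi$ of the other points lie in $p$
boxes over arcs of length $1/p$. So there are a set $E''\subset E'$ and an arc
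$J$ with $|J|=1/p$, $\varphi(E'')\subset S(J)$ and
$\|\mu_{\psi,E''}\|_{\CM}>L$.

We can therefore choose, inductively, finite sets $E_n$ and arcs $J_n$ with
\[
 \varphi(E_n)\subset S(J_n),\qquad\|\mu_{\varphi,E_n}\|_{\CM}\le4,\qquad
 \|\mu_{\psi,E_n}\|_{\CM}>n,\qquad|J_{n+1}|\le b_n/2,
\]
where $b_n=\min_{x\in E_n}\delta(\varphi(x))\le|J_n|$. Let $E=\bigcup_nE_n$.
Given an arc $I$, let $n_0$ be the first index with $b_{n_0}\le|I|$. The sets
$\varphi(E_n)$ with $n<n_0$ miss $S(I)$, so
\[
 \mu_{\varphi,E}(S(I))\le4|I|+4\sum_{n>n_0}|J_n|\le8|I|.
\]
By (C1), $E$ splits into finitely many sequences whose images under $\varphi$
are in $\Cs$. By (i), $\mu_{\psi,E}$ is a Carleson measure. This contradicts
$\|\mu_{\psi,E_n}\|_{\CM}>n$, and (c) follows.

Now assume (ii), and let $(\varphi(x_j))\in\Cs$. By (c) and
Lemma~\ref{lem:dual}, the sequence $(\psi(x_j))$ satisfies the Carleson
measure condition. Its terms are distinct by (a), and they do not accumulate
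in $\D$. If they were not separated, there would be indices $j_n\ne k_n$, both
tending to infinity, with $\rho(\psi(x_{j_n}),\psi(x_{k_n}))\to0$. Since
$|\varphi(x_j)|\to1$, condition (b) would contradict the separation of
$(\varphi(x_j))$.
\end{proof}

Taking $X=\D$ and $(\varphi,\psi)=(\id,\Phi)$ or $(\Phi,\id)$, we obtain the
classification in each single direction.

\begin{cor}\label{cor:one}
Let $\Phi:\D\to\D$ be arbitrary.
\begin{enumerate}
\item $\Phi\in\Cp$ if and only if $\Phi$ is injective, satisfies
\eqref{eq:intro}, and
\[
 |z_n|,|w_n|\to1,\quad\rho(\Phi(z_n),\Phi(w_n))\to0
 \quad\Longrightarrow\quad\rho(z_n,w_n)\to0.
\]
\item $\Phi\in\Cm$ if and only if $[\Phi,\id]<\infty$ and
\[
 |\Phi(z_n)|,|\Phi(w_n)|\to1,\quad\rho(z_n,w_n)\to0
 \quad\Longrightarrow\quad\rho(\Phi(z_n),\Phi(w_n))\to0.
\]
\end{enumerate}
\end{cor}

\begin{remark}
If $\Phi$ is Borel, the proof of Lemma~\ref{lem:dual}(i) works with integrals
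in place of sums. Together with part (ii), it shows that the norm of
$\mu\mapsto\Phi_*(q\mu)$ on positive Carleson measures lies between
$[\id,\Phi]/264$ and $[\id,\Phi]$. Thus \eqref{eq:intro} is an explicit form
of the operator condition in \cite[Theorem~2.8]{WuB}.
\end{remark}

\begin{example}\label{ex:root}
Let $\Phi(re^{i\theta})=\sqrt r\,e^{i\theta/2}$ for $0\le\theta<2\pi$. If
$f\in H^\infty$ interpolates given data on $\Lambda$, then $f(z^2)$
interpolates them on $\Phi(\Lambda)$. Hence $\Phi\in\Cp$. Both $\sqrt r$ and
$-\sqrt r$ are cluster values of $\Phi$ at the point $r$, and
$d(\sqrt r,-\sqrt r)\to\infty$ as $r\to1$. So $\sup_zd(\Phi(z),F(z))=\infty$
for every continuous $F:\D\to\D$.
\end{example}

\begin{example}\label{ex:any}
Let $h$ be any circle homeomorphism. Its Poisson extension $\Phi_0$ is a
diffeomorphism of $\D$ by the Rad\'o--Kneser--Choquet theorem. Choose a smooth
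nondecreasing function $L\ge1$, constant near $0$, such that $L(s)$ bounds the
hyperbolic norm of $D(\Phi_0^{-1})$ on $\overline{B(0,s)}$. In hyperbolic
polar coordinates put $P(s,\theta)=(sL(s),\theta)$. The stretch factors of $P$
are $L+sL'$ and $\sinh(sL)/\sinh s$, and both are at least $L$. So
$\Phi=P\circ\Phi_0$ is a diffeomorphism with boundary map $h$ whose inverse is
$1$-Lipschitz for $d$. As in \cite[Example~2.12]{WuB}, Carleson's product
condition gives $\Phi\in\Cp$.
\end{example}

\subsection{Approximation by homeomorphisms}

The two conditions below appear in Wu's description of the preservers with
comparable defects and identity boundary values; see
\cite[Lemma~2.16]{WuB}.

\begin{definition}
A map $\Phi:\D\to\D$ is \emph{asymptotically uniform} if, for all sequences
$(z_n)$ and $(w_n)$ in $\D$,
\begin{itemize}
\item[(A1)] $|z_n|\to1$ if and only if $|\Phi(z_n)|\to1$;
\item[(A2)] when $|z_n|\to1$, one has $d(z_n,w_n)\to0$ if and only if
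$d(\Phi(z_n),\Phi(w_n))\to0$.
\end{itemize}
\end{definition}

Condition (A1) implies local boundedness. A homeomorphism of $\D$ is
asymptotically uniform if and only if it is $\rho$-uniform, because continuity
takes care of the sequences that converge in $\D$.

\begin{lem}\label{lem:stable}
Let $\Phi$ be asymptotically uniform, and let $\Psi\sim\Phi$ be locally
bounded. Then $\Psi$ is asymptotically uniform. If both maps are injective,
then $\Phi(\Lambda)\in\Cs\Leftrightarrow\Psi(\Lambda)\in\Cs$ for every
sequence $\Lambda$.
\end{lem}

\begin{proof}
One implication in (A1) for $\Psi$ follows from $\Psi\sim\Phi$, and the other
from local boundedness. Let $|z_n|\to1$. Each of the conditions
$d(z_n,w_n)\to0$ and $d(\Psi(z_n),\Psi(w_n))\to0$ forces $|w_n|\to1$. Then
$d(\Psi(z_n),\Psi(w_n))=d(\Phi(z_n),\Phi(w_n))+o(1)$, which gives (A2).

Suppose that both maps are injective, $\Lambda$ is infinite, and
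$\Phi(\Lambda)\in\Cs$. Then $|\lambda_j|\to1$, so
$d(\Phi(\lambda_j),\Psi(\lambda_j))\to0$. By (C2), $\Psi(\Lambda)$ satisfies
the measure condition. Its terms are distinct and tend to $\T$, and a tail of
it is separated. Hence $\Psi(\Lambda)\in\Cs$. The converse is symmetric, and
finite sequences are covered by injectivity.
\end{proof}

\begin{thm}\label{thm:approx}
A map $\Phi:\D\to\D$ is asymptotically uniform if and only if it is locally
bounded and $\Phi\sim H$ for some $\rho$-uniform homeomorphism $H$ of $\D$
onto itself.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:stable}. Let $\Phi$ be asymptotically
uniform.

\smallskip
\emph{Step 1: a continuous approximation.}
Take a locally finite continuous partition of unity $(\chi_j)$ with $\chi_j$
supported in a disk $B(a_j,\delta(a_j))$, and put $f=\sum_j\chi_j\Phi(a_j)$.
If $\chi_j(z)\ne0$, then $d(z,a_j)\lesssim\delta(z)$. By (A2), the maximum of
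$d(\Phi(z),\Phi(a_j))$ over these $j$ tends to zero as $|z|\to1$. Hyperbolic
disks are convex in the Euclidean sense, so $f\sim\Phi$. Thus $f:\D\to\D$ is
continuous and, by Lemma~\ref{lem:stable}, asymptotically uniform.

By (A2), for every $\varepsilon>0$ there are $0<\eta(\varepsilon)<\varepsilon$
and $R(\varepsilon)<1$ such that, for $|z|\ge R(\varepsilon)$ and all
$w\in\D$,
\begin{equation}\label{eq:mod}
 \begin{aligned}
 d(z,w)<\eta(\varepsilon)&\ \Longrightarrow\ d(f(z),f(w))<\varepsilon,\\
 d(f(z),f(w))<\eta(\varepsilon)&\ \Longrightarrow\ d(z,w)<\varepsilon.
 \end{aligned}
\end{equation}

\emph{Step 2: a grid that is refined slowly.}
Use the coordinates $z=(1-t)e^{2\pi ix}$, $x\in\mathbb R/\mathbb Z$. Let
$2\le N_0<N_1<\cdots$ be integers, to be chosen below, and put $k_n=k$ for
$N_k\le n<N_{k+1}$. For $n\ge N_0$, tile the band $2^{-n}\le t\le2^{1-n}$ by
closed coordinate squares of side $2^{-n-k_n}$, aligned with the line $x=0$.
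These squares and the central disk $Q_0=\{|z|\le1-2^{1-N_0}\}$ are the
\emph{cells}. The union $G$ of their boundaries is a locally finite graph
whose vertices are the corners of the squares. Two distinct edges are either
disjoint or share exactly one endpoint. For a vertex $v$, let $n(v)$ be the
largest index of a band containing $v$, and put $k(v)=k_{n(v)}$.

The sides of the squares in consecutive bands have ratio $2$ or $4$. Near a
vertex, $G$ is therefore part of a square lattice whose mesh is comparable to
the sides of the adjacent squares. Also, the hyperbolic metric is comparable
to $t^{-1}(dx^2+dt^2)^{1/2}$ for $t\le3/4$. Hence there is a constant $C\ge1$,
independent of $(N_k)$, with the following properties.
\begin{itemize}
\item[(G1)] A square in the $n$th band has hyperbolic diameter at most
$C2^{-k_n}$.
\item[(G2)] Let $v$ be a vertex. An edge not containing $v$ has distance at
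least $2^{-k(v)}/C$ from $v$. Two disjoint edges, one of which contains $v$,
have distance at least $2^{-k(v)}/C$ from each other.
\item[(G3)] If distinct edges $e,e'$ share the vertex $v$, then
$d(z,v)\le Cd(z,w)$ for $z\in e$ and $w\in e'$.
\end{itemize}
We also need a topological property.
\begin{itemize}
\item[(G4)] For every cell $Q$, each point of $G\setminus Q$ is the start of a
path in $G\setminus Q$ that tends to $\T$.
\end{itemize}
Indeed, each radial edge continues outward to $\T$ within $G$, which settles
the case $Q=Q_0$. Let $Q$ be a square. From a point on a radial edge we move
outward if this avoids $Q$. Otherwise we move inward to the nearest circle of
the grid. So we may start on such a circle. The part of this circle outside
$Q$ is connected, and it meets one of the four rays $x=0,\frac14,\frac12,
\frac34$ of $G$ that misses $Q$. We follow the circle to that ray and then move
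outward.

Now put
\[
 \varepsilon_k=2^{-k}/C,\qquad s_k=\eta(\varepsilon_k)/3,\qquad
 \sigma_k=\eta(s_k)/C.
\]
Choose the $N_k$ so large that
$1-2^{2-N_k}\ge\max\{R(\varepsilon_k),R(s_k),R(\sigma_k)\}$. If $z$ lies on an
edge containing $v$ and $k=k(v)$, then \eqref{eq:mod} applies at $z$ with
$\varepsilon$ equal to any of $\varepsilon_k,s_k,\sigma_k$. Note that
$s_k\to0$ and $k_n\to\infty$.

\smallskip
\emph{Step 3: an embedding of the graph.}
Let $D_v$ be the closed hyperbolic disk with center $f(v)$ and radius
$s_{k(v)}$. We claim that:
\begin{itemize}
\item[(a)] $f(e)\cap D_v=\varnothing$ if $v\notin e$, and the disks $D_v$ are
pairwise disjoint;
\item[(b)] $f(e)\cap f(e')=\varnothing$ if the edges $e,e'$ are disjoint;
\item[(c)] $f(e)\cap f(e')\subset\operatorname{int}D_v$ if $e\ne e'$ share the
vertex $v$.
\end{itemize}
If $v\notin e$, then (G2) and \eqref{eq:mod} give $d(f(v),f(e))\ge3s_{k(v)}$.
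Every vertex $v'\ne v$ lies on an edge that misses $v$. By symmetry,
$d(f(v),f(v'))\ge3\max\{s_{k(v)},s_{k(v')}\}$, which proves (a). Claim (b)
also follows from (G2) and \eqref{eq:mod}. For (c), let $z\in e$ and $w\in e'$
satisfy $f(z)=f(w)$, and put $k=k(v)$. Then $d(z,w)<\sigma_k$ by
\eqref{eq:mod}. So $d(z,v)<\eta(s_k)$ by (G3), and $d(f(z),f(v))<s_k$ by
\eqref{eq:mod} again.

Let $e$ be an edge with endpoints $v,v'$. Follow the path $f|_e$ from its last
point in $D_v$ to its first subsequent point in $D_{v'}$. The trace of this
subpath contains a simple arc $\alpha_e$ with the same ends. By (a), this arc
meets $\bigcup_uD_u$ only at its ends, which lie on $\partial D_v$ and
$\partial D_{v'}$. By (b) and (c), the arcs $\alpha_e$ are pairwise disjoint.
Join the ends of $\alpha_e$ to $f(v)$ and $f(v')$ by hyperbolic radii, and call
the resulting simple arc $\beta_e$. Radii belonging to different edges at $v$
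end at different points of $\partial D_v$, so they meet only at $f(v)$. Mapping
each $e$ homeomorphically onto $\beta_e$, with $v\mapsto f(v)$, we obtain a
continuous injection $g:G\to\D$.

For a square $Q$, put
$\theta_Q=\operatorname{diam}f(Q)+\max_{v\in Q}s_{k(v)}$, where the diameter is
hyperbolic and $v$ runs over vertices. By (G1) and (A2), $\theta_Q\to0$ as $Q$
tends to $\T$. The construction gives
\begin{equation}\label{eq:small}
 g(\partial Q)\subset\overline{B(f(z),\theta_Q)}\qquad(z\in Q).
\end{equation}
In particular, (A1) shows that $|g(z)|\to1$ as $|z|\to1$ in $G$.

\smallskip
\emph{Step 4: filling the cells.}
For each cell $Q$, including $Q_0$, let $U_Q$ be the interior of the Jordan
curve $g(\partial Q)$. It is relatively compact in $\D$. Let
$z\in G\setminus\partial Q$. The image under $g$ of the path in (G4) starts at
$g(z)$, misses $g(\partial Q)$ and tends to $\T$. Hence $g(z)\notin U_Q$, and
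so $U_Q\cap g(G)=\varnothing$.

Suppose that $U_Q$ meets $U_{Q'}$. Each of these connected sets misses the
boundary of the other, so they coincide. Then
$g(\partial Q)=g(\partial Q')$, and $Q=Q'$. Thus the domains $U_Q$ are pairwise
disjoint.

By the Schoenflies theorem, $g|_{\partial Q}$ extends to a homeomorphism of $Q$
onto $\overline{U_Q}$. These extensions define a continuous injection
$H:\D\to\D$. If $Q$ is a square, the disk in \eqref{eq:small} contains
$\overline{U_Q}$, so $d(H(z),f(z))\le\theta_Q$ on $Q$. Therefore
$H\sim f\sim\Phi$, and $H$ is asymptotically uniform by
Lemma~\ref{lem:stable}. By (A1), $H$ is proper, so $H(\D)$ is closed in $\D$.
By invariance of domain, $H$ is open. Hence $H$ is a homeomorphism onto $\D$,
and it is $\rho$-uniform.
\end{proof}

\subsection{Boundary characterization of bidirectional preservers}

We recall the known result for homeomorphisms
\cite[Lemma~2.15, Theorem~2.19, Corollary~2.20]{WuB}.

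\begin{lem}\label{lem:wu}
A $\rho$-uniform homeomorphism $H$ is a quasi-isometry for $d$ and extends to
a homeomorphism of $\overline\D$. If $h_H$ is its boundary map, then
\[
 H\in\Cp\iff H\in\Cm\iff h_H\in\SQS.
\]
\end{lem}

The assertion about $\Cm$ is the one about $\Cp$ applied to $H^{-1}$, since
$\SQS$ is a group. Wu's proof compares $H$ with a quasiconformal extension of
$h_H$, which lies at bounded distance from $H$, and then applies
\cite{AZ,GN}.

By Theorem~\ref{thm:approx} and the inequality $|z-w|\le2\rho(z,w)$, every
asymptotically uniform map $\Phi$ has unrestricted boundary limits
\[
 h_\Phi(\zeta)=\lim_{\D\ni z\to\zeta}\Phi(z),\qquad\zeta\in\T.
\]
Moreover, $h_\Phi=h_H$ for every $\rho$-uniform homeomorphism $H\sim\Phi$. We
can now prove the main theorem.

\begin{thm}\label{thm:main}
For an arbitrary map $\Phi:\D\to\D$, the following are equivalent.
\begin{enumerate}
\item $\Phi\in\Cb$.
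\item $\Phi$ is injective and asymptotically uniform, and $h_\Phi\in\SQS$.
\item $\Phi$ is injective and locally bounded, and $\Phi\sim H$ for a
$\rho$-uniform homeomorphism $H$ with $h_H\in\SQS$.
\item $\Phi\in\Cp$, $\Phi$ is locally bounded, and
$\rho(\Phi(z_n),\Phi(w_n))\to0$ whenever $|z_n|\to1$ and $\rho(z_n,w_n)\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
An infinite sequence in $\Cs$ tends to $\T$. So (C3) shows that
\begin{equation}\label{eq:proper}
 \Phi\in\Cp,\quad|z_n|\to1\quad\Longrightarrow\quad|\Phi(z_n)|\to1.
\end{equation}
In the same way, (C3) shows that every member of $\Cm$ is locally bounded.

Assume (i). Then $\Phi$ is in $\Cp$ and is locally bounded. If $|z_n|\to1$ and
$\rho(z_n,w_n)\to0$, then $|\Phi(z_n)|,|\Phi(w_n)|\to1$ by \eqref{eq:proper}.
Corollary~\ref{cor:one}(ii) gives $\rho(\Phi(z_n),\Phi(w_n))\to0$. This
proves~(iv).

Assume (iv). Then $\Phi$ is injective, and (A1) follows from
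\eqref{eq:proper} and local boundedness. One implication in (A2) is assumed.
For the other, let $|z_n|\to1$ and $\rho(\Phi(z_n),\Phi(w_n))\to0$. Then
$|w_n|\to1$ by (A1), and Corollary~\ref{cor:one}(i) gives
$\rho(z_n,w_n)\to0$. Theorem~\ref{thm:approx} now provides a $\rho$-uniform
homeomorphism $H\sim\Phi$. By Lemma~\ref{lem:stable}, $H\in\Cp$, and by
Lemma~\ref{lem:wu}, $h_H\in\SQS$. This proves~(iii).

Assume (iii). Lemma~\ref{lem:wu} gives $H\in\Cb$, and Lemma~\ref{lem:stable}
transfers this property to $\Phi$. This proves~(i). Finally, (ii) and (iii) are
equivalent by Theorem~\ref{thm:approx}.
\end{proof}

\begin{example}\label{ex:wild}
Let $\chi$ be the indicator of a nonmeasurable subset of $[0,1)$ that is dense
and has dense complement. Put $\Theta(z)=z\exp(i\delta(z)^2\chi(|z|))$. This
map rotates each circle $|z|=r$, so it is a locally bounded bijection. Also
$\rho(\Theta(z),z)\le\delta(z)$. Hence $\Theta\in\Cb$, although $\Theta$ is
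nonmeasurable and discontinuous at every $z\ne0$. Let $H\in\Cbc$ have
noncomparable boundary defects, as in \cite[Example~3.6]{WuB}. Then
$H\circ\Theta\in\Cb$ is covered by neither \cite{WuA} nor \cite{WuB}.
\end{example}

\section{Factorization and the maximal ideal space}\label{sec:cons}

\subsection{Factorization}

Let $\mathcal N$ be the set of injective, locally bounded maps
$\Theta:\D\to\D$ with $\Theta\sim\id$. These maps account for all the
discontinuity that a bidirectional preserver can have.

\begin{cor}\label{cor:factor}
One has $\Cb=\{H\circ\Theta:H\in\Cbc,\ \Theta\in\mathcal N\}$. The factor $H$
is determined by $\Phi=H\circ\Theta$ up to composition on the right with a
homeomorphism in $\mathcal N$. Every $\Phi\in\Cb$ has the following properties.
\begin{enumerate}
\item $\Phi$ is a quasi-isometry for $d$.
\item $\rho(w,\Phi(\D))\to0$ as $|w|\to1$.
\item $\delta(\Phi(z))\asymp\delta(z)$ if and only if $h_\Phi$ is
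bi-Lipschitz.
\end{enumerate}
\end{cor}

\begin{proof}
A continuous member of $\Cb$ is injective and proper, hence a homeomorphism,
and it is $\rho$-uniform by Theorem~\ref{thm:main}(ii). For a $\rho$-uniform
$H$, the relations $\Phi\sim H$ and $H^{-1}\circ\Phi\sim\id$ are equivalent.
The factorization therefore follows from Theorem~\ref{thm:main}. If $H$ and
$H'$ are two such factors, then $H'\sim H$, so $H^{-1}\circ H'\in\mathcal N$.

Local boundedness gives $\sup_zd(\Phi(z),H(z))<\infty$. Thus (i) follows from
Lemma~\ref{lem:wu}. Likewise, (iii) follows from the same equivalence for
$\rho$-uniform homeomorphisms \cite[Lemma~3.1]{WuB}. For (ii), put
$z=H^{-1}(w)$ and note that $\rho(w,\Phi(z))=\rho(H(z),\Phi(z))\to0$.
\end{proof}

Part (iii) locates the class studied in \cite{WuA} inside $\Cb$.

\subsection{Homeomorphisms of the maximal ideal space}

The disk is an open subset of the maximal ideal space $\M$ of $H^\infty$, and
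it is dense by the corona theorem \cite{Garnett}. We regard $C(\M)$ as an
algebra of functions on $\D$. Let $\mathcal B$ be the set of bounded smooth
functions $u$ on $\D$ such that $\delta|\nabla u|$ is bounded and
$|\nabla u|\,dA$ is a Carleson measure, where $dA$ is Euclidean area. We use
the following theorem of Bishop \cite{Bishop}.

\begin{lem}\label{lem:bishop}
$C(\M)$ is the uniform closure of $\mathcal B$.
\end{lem}

Functions in $\mathcal B$ are Lipschitz for $d$, so functions in $C(\M)$ are
uniformly continuous for $d$. Let $u_r(a)$ be the mean of $u$ over $B(a,r)$
with respect to hyperbolic area. The Poincar\'e inequality on $B(0,R+r)$ and
M\"obius invariance give
\begin{equation}\label{eq:poincare}
 |u_r(a)-u_r(b)|\le\frac{C(r,R)}{\delta(a)}\int_{B(a,R+r)}|\nabla u|\,dA
 \qquad(d(a,b)\le R).
\end{equation}

\begin{thm}\label{thm:M}
\begin{enumerate}
\item Restriction to $\D$ is an isomorphism from the homeomorphism group of
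$\M$ onto $\Cbc$.
\item A map $\Phi:\D\to\D$ belongs to $\Cb$ if and only if it is injective and
locally bounded, and there is a homeomorphism $K$ of $\M$ such that
$\Phi(z)\to K(\xi)$ as $\D\ni z\to\xi$, for every $\xi\in\M\setminus\D$.
\end{enumerate}
\end{thm}

\begin{proof}
We first extend a given $H\in\Cbc$. Let $u\in\mathcal B$ have Lipschitz
constant $L$ for $d$, and let $r>0$. Choose $s>0$ such that $d(z,w)<2s$ implies
$d(H(z),H(w))<r$. Let $(a_j)$ be a maximal $s$-separated set for $d$. Take a
smooth partition of unity $(\chi_j)$ with $\chi_j$ supported in $B(a_j,2s)$ and
$\delta|\nabla\chi_j|$ uniformly bounded. Put
\[
 v=\sum_j\chi_j\,u_r(H(a_j)),\qquad
 c_j=\frac1{\delta(H(a_j))}\int_{B(H(a_j),3r)}|\nabla u|\,dA.
\]
Then $|v-u\circ H|\le2Lr$, and the numbers $c_j$ are bounded. On $B(a_j,s)$,
\[
 \nabla v=\sum_i\nabla\chi_i\,\bigl(u_r(H(a_i))-u_r(H(a_j))\bigr).
\]
This sum has boundedly many nonzero terms, and for each of them
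$d(H(a_i),H(a_j))<2r$. By \eqref{eq:poincare}, $\delta|\nabla v|\lesssim c_j$
on $B(a_j,s)$. Hence $\int_{B(a_j,s)}|\nabla v|\,dA\lesssim c_j\delta(a_j)$.

The points $H(a_j)$ are separated, so the disks $B(H(a_j),3r)$ have bounded
overlap. By (C2), $\sum_jc_j\delta(H(a_j))\delta_{H(a_j)}$ is a Carleson
measure. Corollary~\ref{cor:one} gives $[H,\id]<\infty$, so
Lemma~\ref{lem:dual}(i) shows that $\sum_jc_j\delta(a_j)\delta_{a_j}$ is a
Carleson measure. The disks $B(a_j,s)$ cover $\D$, and (C2) now gives
$v\in\mathcal B$. As $r$ is arbitrary, $u\circ H\in C(\M)$. The same argument
applies to $H^{-1}$. Thus $g\mapsto g\circ H$ is an automorphism of $C(\M)$. It
is induced by a homeomorphism of $\M$, which extends $H$ and is unique by
density.

Conversely, let $K$ be a homeomorphism of $\M$. By (C3), no sequence in $\D$
converges to a point of $\M\setminus\D$. So $\D$ is exactly the set of points
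of $\M$ with a countable neighborhood base. Hence $H=K|_\D$ is a homeomorphism
of $\D$, and composition with $H^{\pm1}$ preserves $C(\M)$.

Suppose that $\rho(z_n,w_n)\to0$ while $\inf_n\rho(H(z_n),H(w_n))>0$. By
continuity, all these points tend to $\T$. By (C3), some $f\in H^\infty$
satisfies $f(H(z_n))=1$ and $f(H(w_n))=0$ along a subsequence. This contradicts
the uniform continuity of $f\circ H$. The same applies to $H^{-1}$, so $H$ is
$\rho$-uniform.

Now let $H(\Lambda)\in\Cs$. Then $\Lambda$ is separated, so we can choose $s>0$
such that the disks $B(\lambda_j,4s)$ are disjoint. Choose $r>0$ with
$B(H(\lambda_j),r)\subset H(B(\lambda_j,s))$ for all $j$. Let $g$ be the sum of
M\"obius translates of one smooth bump, the $j$th being supported in
$B(H(\lambda_j),r)$ and equal to $1$ at its center. Since $H(\Lambda)\in\Cs$,
we have $g\in\mathcal B$. So there is $u\in\mathcal B$ with
$|u-g\circ H|<1/4$.

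Choose $b_j$ with $d(b_j,\lambda_j)=2s$. The function $g\circ H$ equals $1$ at
$\lambda_j$ and vanishes on $B(b_j,s)$. Since $u$ is Lipschitz for $d$, there
is $r'\in(0,s]$ with $|u_{r'}(\lambda_j)-u_{r'}(b_j)|\ge1/4$ for all $j$. By
\eqref{eq:poincare},
\[
 \delta(\lambda_j)\lesssim\int_{B(\lambda_j,3s)}|\nabla u|\,dA.
\]
These disks are disjoint, so (C2) gives $\Lambda\in\Cs$. Thus $H\in\Cm$, and
$H\in\Cbc$ by Lemma~\ref{lem:wu}. This proves~(i).

For (ii), let $\Phi\in\Cb$. Take $H\sim\Phi$ as in Theorem~\ref{thm:main}, and
let $K$ be its extension. For each $g\in C(\M)$, uniform continuity gives
$g\circ\Phi-g\circ H\to0$ as $|z|\to1$. So $\Phi$ has the stated limits.

Conversely, suppose that $\Phi$ and $K$ are as in (ii), and put $H=K|_\D$. By
compactness of $\M$, we have $f\circ\Phi-f\circ H\to0$ as $|z|\to1$ for every
$f\in H^\infty$. In particular, $|\Phi(z)|\to1$ as $|z|\to1$. If
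$\Phi\not\sim H$, then (C3) gives points $z_n$ tending to $\T$ and
$f\in H^\infty$ with $f(\Phi(z_n))=1$ and $f(H(z_n))=0$, a contradiction. Hence
$\Phi\sim H$, and Theorem~\ref{thm:main} gives $\Phi\in\Cb$.
\end{proof}

\end{document}
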